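\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\M{{\mathcal M}}
\def\TM{\widetilde{\mathcal M}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\lam{\lambda}
\def\la{\big\langle}
\def\ra{\big\rangle}

\begin{document}

\title{\bf A Short Proof of the Sum Formulas for\\ Local Gromov-Witten Invariants of Spin Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Junho Lee proved two sum formulas for the local GW invariants of spin curves: one for degeneration by blow-up and one, in degree two, for degeneration of the spin curve. We give a short proof of both. For the first, we obtain descendent invariants as limits of invariants with many extra divisor constraints. For the second, we do not degenerate the spin curve at all. A $(-3)$-curve forces one invariant to vanish, and this determines the degree two relative invariant in closed form.
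\end{abstract}

\bigskip

A spin curve is a smooth curve $D$ with a square root $N$ of its canonical bundle. Let $h$ be its genus and $p\equiv h^0(N)$ (mod 2) its parity. The total space of $N$ carries a holomorphic 2-form that vanishes exactly on $D$. Lee and Parker \cite{LP} used this form to define local GW invariants of $(D,N)$. These give the GW invariants of minimal surfaces of general type with a smooth canonical curve.

Maulik and Pandharipande \cite{MP} conjectured closed formulas for the descendent local invariants in degrees one and two. Kiem and Li \cite{KL1,KL2,KL3} proved them for their algebraic local invariants by reducing to $h=0$. Lee \cite{L2} obtained the same reduction in symplectic geometry from the two theorems below.

Let $\F_0=\P^1\times\P^1$. For a partition $m=(m_1,\dots,m_\ell)$, put $|m|=\prod m_i$ and $m!=|{\rm Aut}(m)|$. The invariants are defined in Section~\ref{S:local}.

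\begin{thmA}[Lee]
For every $d\geq1$ and every splitting $n=n_1+n_2$,
\begin{align*}
&GT_{d}^{loc,h,p}\Big(\prod_{i=1}^n \tau_{k_i}(F^*)\Big)\\
&\qquad=\frac{1}{(d!)^2}\sum_{m\vdash d}\frac{|m|}{m!}\,
GT_{(1^d),m}^{loc,h,p}\Big(\prod_{i=1}^{n_1}\phi_i^{k_i}(F^*)\Big)\cdot
GT_{m,(1^d)}^{\F_0}\Big(\prod_{i=1}^{n_2}\phi_i^{k_{n_1+i}}(F^*)\Big).
\end{align*}
\end{thmA}

\begin{thmB}[Lee]
{\rm (a)} For $h=h_1+h_2$ and $p\equiv p_1+p_2$ {\rm (mod 2)},
$$
GT_{(2)}^{loc,h,p}=(-1)^{p_1}2^{h_1}GT_{(2)}^{loc,h_2,p_2}+(-1)^{p_2}2^{h_2}GT_{(2)}^{loc,h_1,p_1}-(-1)^p2^hGT_{(2)}^{loc,0,+}.
$$
{\rm (b)} For $h\geq2$, and for $(h,p)=(1,+)$,
$$
GT_{(2)}^{loc,h,p}=4\,GT_{(2)}^{loc,h-1,p}-(-1)^p2^hGT_{(2)}^{loc,0,+}.
$$
\end{thmB}

This paper reproves both theorems. Like Lee, we apply the symplectic sum theorem of Ionel and Parker \cite{IP2} to maps that stay near the zero section of a ruled surface. The two long parts of his argument are replaced.

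\medskip
The first is the comparison of descendent and relative invariants needed for Theorem~A. When $h=0$, rational bubbles separate the two kinds of cotangent classes. Lee computes the effect of these bubbles in the absolute theory and, by a further gluing argument, in the relative theory, and then matches the two recursions \cite[Sections 5 and 10]{L2}. We add $M$ marked points constrained to fibers. A curve of degree $d$ can carry them in $d^M$ ways, and only an exponentially small proportion of these leave a bubble unmarked. So the bubbles disappear as $M\to\infty$, and nothing about them has to be computed.

The second is the proof of Theorem~B. It uses two degenerations of spin curves and an analysis of double covers and ghost components in the ruled surface $\F_1$ \cite[Sections 6--8]{L2}. Kiem and Li instead calculate a degree two descendent invariant for every $h$. We prove the following directly, and Theorem~B is then arithmetic.

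\begin{thmC}
\ $GT_{(2)}^{loc,h,p}=-\tfrac12\,GT_2^{loc,h,p}=(-1)^{p+1}\,2^{h-2}$.
\end{thmC}

The idea is that one fiber of $N$ can be completed to a $(-3)$-curve $C$ over which the 2-form extends without new zeros. The class $2[D]+[C]$ then has no pseudoholomorphic representative. Applied to this class, the sum formula is a linear relation between the two sides of Theorem~C, and each coefficient counts a single smooth rational curve.

\medskip
Besides the basic properties of absolute and relative GW invariants, we quote three results, all of which are also inputs to \cite{L2}: the sum theorem, a relation of Kontsevich and Manin, and the count (\ref{etale}) of \'etale covers. No result of \cite{L2} is assumed. Lemma~\ref{localize} is due to Lee and Parker \cite{L1,LP}. The way the sum theorem is localized in Section~\ref{S:sum} and the dimension count in Lemma~\ref{lines} follow \cite{L2}. Stabilizing domains by marking their intersections with a divisor is a familiar device \cite{CM}. The formula in Theorem~C is implicit in \cite{KL1} and \cite{L2}. What is new here, as far as we know, is the limit argument and the use of the $(-3)$-curve.

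\section{Local and Relative Invariants}
\label{S:local}

This section recalls the definitions, in the notation of \cite{L2}.

On a K\"ahler surface with complex structure $J$, a real 2-form $\gamma$ of type $(2,0)+(0,2)$ defines an endomorphism $K$ by $\langle a,Kb\rangle=\gamma(a,b)$. It is skew, it anticommutes with $J$, and it is invertible where $\gamma\neq0$. Set
$$
J_\gamma=(Id+JK)^{-1}J\,(Id+JK).
$$
This almost complex structure is tamed by the K\"ahler form when $\gamma$ is small.

\begin{lemma}\label{localize}
Let $\theta$ be a holomorphic 1-form on an open set $\Omega$, let $\alpha={\rm Re}\,d\theta$, and let $\beta\geq0$ be a smooth function. Then every $J_{\beta\alpha}$-holomorphic map $f$ from a compact nodal curve to $\Omega$ is holomorphic, and its nonconstant components map into the zero set of $\beta\alpha$.
\end{lemma}

\begin{proof}
The equation for $f$ is $\bar\partial f=-JK\partial f$. Substituting it gives
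$$
f^*(\beta\alpha)(e,je)=2\,|K\partial f(e)|^2=2\,|\bar\partial f(e)|^2
$$
for each tangent vector $e$ of the domain. Thus $f^*\alpha\geq0$ where $\beta>0$. Where $\beta=0$, the map $df$ is complex linear and $f^*\alpha=0$. Since $\alpha$ is exact, $f^*\alpha$ vanishes identically. Hence $\bar\partial f=0$ and $K\partial f=0$.
\end{proof}

Let $\P_h=\P(N\oplus\O_D)$. Write $S$ for the class of the zero section $D$, write $F$ for the fiber class, and let $F^*$ be the Poincar\'e dual of $F$. We use the same letters on $\F_0$. The isomorphism $N^2\cong K_D$ defines a holomorphic 1-form $\theta$ on the total space of $N$. In suitable coordinates $z$ on $D$ and $u$ on the fiber,
$$
\theta=u^2\,dz.
$$
The zero set of $\alpha={\rm Re}\,d\theta$ is $D$.

Fix a disk bundle $U\subset N$. Let $\beta\geq0$ be a small function with compact support in $N$ whose restriction to $\overline U$ is the pullback of a nonzero function on $D$. A compact irreducible curve in $\overline U$ surjects onto $D$, so if it lies in the zero set of $\beta\alpha$ it equals $D$. By Lemma~\ref{localize}, all nonconstant connected $J_{\beta\alpha}$-holomorphic curves in $\overline U$ therefore lie in $D$. For $(J,\nu)$ near $(J_{\beta\alpha},0)$, the $(J,\nu)$-holomorphic maps into $U$ of class $dS$ thus form an open and closed part of the moduli space of $\P_h$. The \emph{local invariants} are the contributions of this part. By the usual cobordism they do not depend on $U$, $\beta$ or the metric.

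Our conventions are as follows.
\begin{itemize}
\item $GT$ invariants allow disconnected domains, but no connected component may have homology class zero. The Euler characteristic $\chi$ is always the one determined by dimension. We write $\TM$ for the space of possibly disconnected stable curves, in which an unstable connected component contributes a point.
\item The insertion $\tau_k(F^*)$ at the marked point $x_i$ is $\psi_i^k\,ev_i^*F^*$, where $\psi_i$ is the cotangent class on the space of maps. It is evaluated on the virtual class of \cite{LT1}. In $\phi_i^k(F^*)$, the class $\psi_i$ is replaced by the cotangent class $\phi_i$ pulled back from $\TM$.
\item $GT_d^{loc,h,p}$ is the absolute invariant. $GT_m^{loc,h,p}$ and $GT_{m,m'}^{loc,h,p}$ are the invariants relative to one or two fibers \cite{IP1}, with contact orders $m$ and $m'$. Here $\beta$ is taken to vanish near those fibers. The contact points are numbered, unconstrained, and count as marked points in $\TM$.
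\item $GT^{\F_0}_{m,m'}$ is the invariant of $\F_0$ in class $dS$ relative to two fibers, where the contact points with the first fiber are sent to prescribed points.
\end{itemize}
When $(D,N)$ is fixed we omit the superscript $loc,h,p$.

With no insertions, the absolute invariants count \'etale covers of $D$ with signs. Lee and Parker \cite[Section 10]{LP} found that the connected counts in degrees one and two are $(-1)^p$ and $\frac12\big((-1)^p2^h-1\big)$. Adding $\frac12$ for the disconnected double cover gives
\begin{equation}\label{etale}
GT_1^{loc,h,p}=(-1)^p,\qquad GT_2^{loc,h,p}=(-1)^p\,2^{h-1}.
\end{equation}

\section{Blow-Ups and the Local Sum Formula}
\label{S:sum}

Here we derive the one sum formula that is used in the rest of the paper.

Let $Z\to\Delta$ be a degeneration of closed symplectic 4-manifolds $Z_\lam$ to $Z_0=X\cup_VY$, where $V$ is a sphere with trivial normal bundle. Pairs $(J,\nu)$ on $Z$ are taken to preserve the fibers and to be compatible with the relative divisors, as in \cite{IP2}. A \emph{matched pair} of type $s=(s_1,\dots,s_\ell)$ consists of $V$-regular maps into $X$ and $Y$ whose $j$-th contact points have the same image and the same order $s_j$. Joining the two domains at these points and stabilizing defines a map $\xi:\TM\times\TM\to\TM$. Square brackets denote the homology class obtained from a constrained moduli space by stabilizing its domains.

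\begin{theorem}[Ionel--Parker \cite{IP2}]\label{IP}
Fix a homology class, an Euler characteristic, and constraints supported away from $V$. These may include contact orders with other divisors. For generic $(J,\nu)$ and small $\lam\neq0$,
$$
[\,\text{maps into }Z_\lam\,]=\sum_s\frac{|s|}{\ell!}\ \xi_*[\,\text{matched pairs of type }s\,]\quad\text{in }H_*(\TM;\mathbb Q).
$$
This identity comes from a correspondence of moduli spaces. The maps with small energy near $V$, with their necks numbered, form an $|s|$-fold cover of the matched pairs with small energy near $V$, and each converges to the pair below it as $\lam\to0$ {\rm(Theorem 10.1)}. The other maps are counted by the same correspondence after copies of $\F_0$ are inserted along $V$ {\rm(Sections 11 and 12)}. The resulting correction, the $S$-matrix, is trivial {\rm(Lemma 14.6)}.
\end{theorem}

\begin{remark}
Tehrani and Zinger \cite{TZ} dispute parts of the analysis in \cite{IP2}, and explain how the neck stretching of \cite{LR} can be used in its place. They also show that the $S$-matrix always acts trivially. We take Theorem~\ref{IP} as published, just as \cite{L2} does, and add nothing to its foundations.
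\end{remark}

\noindent{\bf Step 1: two families.}
Let $V=\{z=0\}$ be a fiber of $\P_h$, and let $o$ be the point $D\cap V$. Blow up $\P_h\times\Delta$ along $V\times\{0\}$. The central fiber becomes $\P_h\cup_V\F_0$. The new component has coordinates $u$ and $w=z/\lam$, and in it $V=\{w=\infty\}$. We call the curves $\{u={\rm const}\}$ in $\F_0$ \emph{horizontal lines}. On the fibers of the family,
$$
\theta=u^2\,dz=\lam\,u^2\,dw,
$$
so $\theta$ vanishes on $\F_0$. We need two cases.

\begin{itemize}
\item[(I)] $Z$ is this family, $Y=\F_0$, and $A=dS$.

\item[(II)] $Z$ is obtained from this family by three more blow-ups. The first center is $\{w=0,\ u=\infty\}$. Each later center is the intersection of the proper transform of $\{w=0\}$ with the last exceptional divisor. In each $Z_\lam$, the fiber $\{w=0\}$ becomes a $(-3)$-curve $C$. The component $\F_0$ becomes a threefold blow-up $Y$. We set $d=2$ and $A=2S+C$.
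\end{itemize}
In both cases $A$ denotes a class in $Z_\lam$ and also a class in $Y$.

In case (II), the point of $C$ with $u=\infty$ is the origin of the chart $(t,v)$ given by $u=1/t$ and $w=t^3v$. In this chart
\begin{equation}\label{chart}
\theta=\lam\,(t\,dv+3v\,dt),\qquad d\theta=2\lam\,dv\wedge dt.
\end{equation}
So $\theta$ is holomorphic near $C$, and for $\lam\neq0$ the form $d\theta$ has no new zeros.

Let $\K\subset Z$ be the union of the zero sections $\{u=0\}$ and, in case (II), the curves $C$. Then:
\begin{equation}\label{rigid}
\text{\emph{a holomorphic curve in $Y$ of class $A$ that meets $V$ only at $o$ lies in $\K$.}}
\end{equation}
Indeed, an effective divisor of class $dS$ is a sum of horizontal lines. In case (II) we have $A\cdot C=-1$, so an effective divisor of class $A$ is $C$ plus one of class $2S$.

\medskip
\noindent{\bf Step 2: curves near $\K$.}
Let $\Omega\subset Z$ be the set $\{u\neq\infty\}$, together with the chart (\ref{chart}) in case (II). After shrinking $\Delta$, let $\U$ be the preimage of $U$, together with a thin neighborhood of the curves $C$ in case (II), so that $\overline\U\subset\Omega$. Choose a small cutoff function $\beta\geq0$ supported in $\Omega$. On $\overline\U$ we take it to be pulled back from the family of base curves, and to vanish only on small neighborhoods of $V$ and of any other relative fibers.

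Define $J_\beta$ to be $J_{\beta\alpha}$ along the fibers $Z_\lam$ and the original complex structure in the orthogonal direction. It is smooth because $\beta=0$ near $V$. On $Y$ it is the original complex structure, because $\theta$ vanishes there.

\begin{lemma}\label{isolate}
Fix $\chi$ and a neighborhood $W$ of $\K$. For $(J,\nu)$ close to $(J_\beta,0)$, the following have image in $W$:
\begin{itemize}
\item[\rm(a)] all maps of class $A$ into $\overline\U\cap Z_\lam$ with $\lam\neq0$;
\item[\rm(b)] all matched pairs $(f_1,f_2)$ such that $f_1$ maps into $\overline U$ and $f_2$ has class $A$.
\end{itemize}
In case {\rm(II)}, for $\lam\neq0$ there is no $J_\beta$-holomorphic map of class $A$ into $\overline\U\cap Z_\lam$.
\end{lemma}

\begin{proof}
By Gromov compactness, it is enough to show that every limit $f$ of such maps, as $(J,\nu)\to(J_\beta,0)$, has image in $\K$.

Suppose $f$ maps into $Z_\lam$ with $\lam\neq0$. By Lemma~\ref{localize}, its nonconstant components map onto compact curves in the zero set of $\beta\alpha$. Such a curve is the zero section if it surjects onto $D$. The only other compact irreducible curve in $\Omega\cap Z_\lam$ is $C$, in case (II), and $\beta\alpha$ does not vanish on $C$. So $f$ maps into the zero section. Since $2S+C$ is not a multiple of $S$, this also proves the last assertion.

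Suppose $f$ maps into $Z_0$. Its nonconstant components in $\P_h$ map onto $D$, again by Lemma~\ref{localize}, and so its part in $Y$ has class $A$. By (\ref{rigid}) we need only show that this part meets $V$ at no point $x\neq o$. If it did, the function $1/w$ would have positive winding number on the boundary of a small neighborhood of $f^{-1}(x)$. The approximating maps would then meet the divisor $\{1/w=0\}=\P_h\subset Z_0$ near $x$. In (a) this is impossible because they lie in other fibers of $Z$. In (b) it is impossible because the contact points of $f_2$ have the same images as those of $f_1$, and these tend to $o$.
\end{proof}

The lemma remains true when a chain of copies of $\F_0$, each with class $dS$, is inserted along $V$. The form $\theta$ vanishes on these copies and they carry only horizontal lines, so one repeats the last paragraph at each double curve in turn.

\medskip
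\noindent{\bf Step 3: the formula.}
Fix constraints as in Theorem~\ref{IP}, each on one side of $V$. Let $\M_m(U)$ be the resulting local moduli space of $\P_h$ in class $dS$, with contact orders $m$ along $V$. Let $\M^{pt}_m(Y)$ be the moduli space of the closed surface $Y$ in class $A$, with contact orders $m$ at prescribed points of $V$.

\begin{prop}\label{sum}
The class
$$
\sum_{m\vdash d}\frac{|m|}{m!}\ \xi_*\big([\M_m(U)]\times[\M^{pt}_m(Y)]\big)
$$
equals the class of the local moduli space of $\P_h$ in case {\rm(I)}, and is zero in case {\rm(II)}.
\end{prop}

\begin{proof}
Take $(J,\nu)$ generic and close to $(J_\beta,0)$. By Lemma~\ref{isolate}, maps and matched pairs in $\overline\U$ stay a fixed distance from the boundary of $\U$. Hence, under the correspondence in Theorem~\ref{IP}, a map lies in $\U$ exactly when the pair below it does. The same holds with copies of $\F_0$ inserted. So the identity in that theorem holds for the maps and pairs in $\U$ alone.

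By Lemma~\ref{isolate}(b), the pairs in $\U$ form the fiber product over $V^\ell$ of the local moduli space of $\P_h$ with the whole moduli space of $Y$ in class $A$. The diagonal of $V\times V$ has class $V\times pt+pt\times V$. Terms with a point constraint on the $\P_h$ side vanish, since the point can be chosen outside $U$. A partition $m$ has $\ell!/m!$ orderings. Thus the right side of the identity is the displayed class.

On the left side, Lemma~\ref{isolate}(a) holds along a short path from $(J,\nu)$ to $(J_\beta,0)$. So we may fix $\lam\neq0$ and use an arbitrarily small perturbation of $J_\beta$ on $Z_\lam$. In case (I) this gives the local class by definition. In case (II) the moduli space is empty, by the last assertion of Lemma~\ref{isolate} and Gromov compactness.
\end{proof}

We call $Y$ the \emph{cap}. Since other relative fibers are allowed, Proposition~\ref{sum} can be applied repeatedly.

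\section{Descendent Invariants as Limits}
\label{S:limit}

The goal of this section is the following comparison.

\begin{prop}\label{compare}
\ $\displaystyle GT_d\Big(\prod_{i=1}^n\tau_{k_i}(F^*)\Big)=\frac1{(d!)^2}\,GT_{(1^d),(1^d)}\Big(\prod_{i=1}^n\phi_i^{k_i}(F^*)\Big)$.
\end{prop}

We will show that the connected versions of the two sides are limits of one sequence. First we describe the simplest cap.

\begin{lemma}\label{lines}
Consider $\M^{pt}_m(\F_0)$ with $M\geq0$ marked points constrained to fibers and no other constraints. Every connected component of a domain has exactly one contact point with $V$. The zero-dimensional part of $[\M^{pt}_m(\F_0)]$ vanishes unless $m=(1^d)$. In that case it is the sum of $d^M$ points, one for each way of assigning the marked points to $d$ horizontal lines.
\end{lemma}

\begin{proof}
A connected holomorphic curve of class $eS$ lies in one horizontal line. So, even after a small perturbation, it passes through only one of the prescribed points, and it has a single contact point, of order $e$. In genus $g$ such curves form a space of complex dimension
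$$
(2e+g-1)-(e-1)-1=e+g-1.
$$
This is zero only for $(e,g)=(1,0)$. Then the curve is the horizontal line through the prescribed point. It is regular, and it meets each fiber once.
\end{proof}

In particular, Proposition~\ref{sum} with no insertions gives
\begin{equation}\label{free}
GT_{(1^d)}=d!\;GT_d,\qquad GT_{(1^d),m}=d!\;GT_m.
\end{equation}

Write $\langle\cdots\rangle_d$ and $\langle\cdots\rangle_{(1^d),(1^d)}$ for the connected absolute and relative local invariants. In the next lemma, $\phi_i$ is pulled back from the space of curves with all $n+M$ marked points.

\begin{lemma}\label{limit}
\ $\displaystyle\lim_{M\to\infty}d^{-M}\,\Big\langle\prod_{i=1}^n\phi_i^{k_i}(F^*)\cdot(F^*)^M\Big\rangle_d=\Big\langle\prod_{i=1}^n\tau_{k_i}(F^*)\Big\rangle_d$.
\end{lemma}

\begin{proof}
Since $F^*\cup F^*=0$, the divisor equation for descendents has no correction terms. It reads
\begin{equation}\label{divisor}
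\la\textstyle\prod\tau_{k_i}(F^*)\cdot(F^*)^M\ra_d=d^M\,\la\prod\tau_{k_i}(F^*)\ra_d.
\end{equation}
If $h>0$, every map from a sphere to $D$ is constant, so the stable maps to $D$ have stable domains. Then $\psi_i=\phi_i$ near the moduli space, and (\ref{divisor}) proves the lemma.

If $h=0$, then $D$ is a $(-1)$-curve and contains every curve of class $dS$. So the local invariants are the ordinary GW invariants of the projective surface $\P_0$, which agree with the algebraic ones \cite{LT2}. Fix the genus $g$ and take $M\geq3$. Kontsevich and Manin \cite[Theorem 1.2]{KM} give
$$
\la\psi_j^{a+1}\phi_j^{b}(F^*)\cdots\ra_{g,d}-\la\psi_j^{a}\phi_j^{b+1}(F^*)\cdots\ra_{g,d}
=\sum_{e=1}^d\sum_r\la\tau_a(F^*)\,H^r\ra_{0,e}\,\la\phi_j^b(H_r)\cdots\ra_{g,d-e}.
$$
Here $\{H_r\}$ and $\{H^r\}$ are dual bases of $H^*(\P_0)$, and the dots stand for the other insertions, which may involve both $\psi_i$ and $\phi_i$.

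The term $e=d$ vanishes, since a constant map cannot meet two distinct fibers. For $e<d$, both factors count maps into $D$, so only the restrictions of $H^r$ and $H_r$ to $D$ matter. Thus both classes must have degree two, and they can be replaced by multiples of $F^*$. The right side is therefore a linear combination of invariants of the same form and of degree less than $d$, with coefficients independent of $M$.

We claim that for all $a_i,b_i\geq0$,
$$
d^{-M}\la\textstyle\prod\psi_i^{a_i}\phi_i^{b_i}(F^*)\cdot(F^*)^M\ra_{g,d}\ \longrightarrow\ \la\prod\tau_{a_i+b_i}(F^*)\ra_{g,d}.
$$
By induction on $d$, the right side of the Kontsevich--Manin relation is $O((d-1)^M)$. So replacing one $\phi_j$ by $\psi_j$ changes the sequence by a term that tends to zero. After all replacements, the claim is (\ref{divisor}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Both sides are obtained from their connected versions by exponentiating. The factor $1/(d!)^2$ accounts for the numbering of the contact points. So it suffices to treat connected invariants.

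Let $M\geq1$ and consider $\langle\prod\phi_i^{k_i}(F^*)\cdot(F^*)^{2M}\rangle_d$. Apply Proposition~\ref{sum} at two fibers, so that $\P_h$ lies between two caps $\F_0$. Keep the constraints on $x_1,\dots,x_n$ in $\P_h$, and put $M$ of the others in each cap. By Lemma~\ref{lines}, each connected curve in a cap is attached at a single point. Hence the middle curve, in $\P_h$, is connected.

The map $\xi$ contracts the cap curves that have genus zero and no marked point, and so forgets the set $I$ of points where these are attached. Each cap carries marked points, so at least one contact point on each side is not in $I$. The middle curve, with $x_i$ on it, therefore remains stable. It follows that $\xi^*\phi_i=\pi_I^*\phi_i$, where $\pi_I$ forgets the points of $I$ on the middle curve.

This class does not involve the caps, so only the zero-dimensional parts of their classes contribute. By Lemma~\ref{lines},
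$$
\Big\langle\prod\phi_i^{k_i}(F^*)\cdot(F^*)^{2M}\Big\rangle_d
=\frac1{(d!)^2}\sum_{\sigma_1,\sigma_2}\Big\langle\prod\big(\pi_I^*\phi_i\big)^{k_i}(F^*)\Big\rangle_{(1^d),(1^d)}.
$$
The sum is over the $d^{2M}$ pairs of maps $\sigma_1,\sigma_2:\{1,\dots,M\}\to\{1,\dots,d\}$, and $I$ is the set of contact points that they miss. Each summand depends only on $I$, so the summands are bounded independently of $M$. The proportion of pairs with $I\neq\emptyset$ is at most $2d(1-1/d)^M$. Divide by $d^{2M}$, let $M\to\infty$, and apply Lemma~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Proposition~\ref{sum} in case (I) with two more relative fibers, $V_1\subset\P_h$ and $V_2\subset\F_0$, each with contact orders $(1^d)$. Put the first $n_1$ constraints in $\P_h$ and the others in $\F_0$.

Every connected curve on either side has a contact point with $V$ and another with $V_1$ or $V_2$. So the one containing $x_i$ is stable. Moreover $\xi$ forgets no special point of it, because a curve attached to it always carries a marked contact point. Hence $\xi^*\phi_i=\phi_i$, and
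$$
GT_{(1^d),(1^d)}\Big(\prod_{i=1}^n\phi_i^{k_i}(F^*)\Big)
=\sum_{m\vdash d}\frac{|m|}{m!}\,GT_{(1^d),m}\Big(\prod_{i=1}^{n_1}\phi_i^{k_i}(F^*)\Big)\cdot GT^{\F_0}_{m,(1^d)}\Big(\prod_{i=1}^{n_2}\phi_i^{k_{n_1+i}}(F^*)\Big).
$$
Now use Proposition~\ref{compare}.
\end{proof}

\section{The $(-3)$-Curve and the Degree Two Formulas}
\label{S:three}

We now turn to case (II), with no insertions. Let $GT^Y_m$ be the number defined by $\M^{pt}_m(Y)$. Since $c_1(Y)\cdot A=3$, the Euler characteristic is $\chi=2$ for both partitions $m$ of $2$.

\begin{lemma}\label{one}
\ $GT^Y_{(2)}=GT^Y_{(1,1)}=1$.
\end{lemma}

\begin{proof}
These are deformation invariants of the pair $(Y,V)$, and the three centers of blow-up lie off $V$. So we may move the centers to general points $(w_j,u_j)$ of $\F_0$, for $j=1,2,3$. Then $A=2S+F-E_1-E_2-E_3$, where the $E_j$ are the exceptional classes. The curves of class $A$ are given by the equations
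$$
w\,Q(u)=P(u),\qquad\deg P,\ \deg Q\leq2,\qquad P(u_j)=w_j\,Q(u_j).
$$
By Lagrange interpolation, $Q$ determines $P$. In particular $Q\neq0$, so no such curve contains $V=\{w=\infty\}$. The curve meets $V$ in the zero divisor of $Q$.

The contact constraints prescribe this divisor: it is $2a$ or $a+b$, for general points $a,b\in V$. So exactly one curve $\Lambda$ satisfies them. For general $w_j$, the polynomials $P$ and $Q$ have no common zero. Then $\Lambda$ is the proper transform of the graph of $P/Q$, a smooth rational curve with $\Lambda^2=1$.

A stable map onto $\Lambda$ with $\chi=2$ is connected of genus zero. Its marked points, at most two, have distinct images, so it has no ghost component. Thus the embedding of $\Lambda$ is the only stable map satisfying the constraints. The linearized problem is the $\bar\partial$-operator on the normal bundle of $\Lambda$ twisted by $-(\Lambda\cap V)$. This bundle is $\O_{\P^1}(-1)$, so the operator is invertible and complex linear. Hence $\Lambda$ counts $+1$.
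\end{proof}

\begin{proof}[Proof of Theorem~C]
The weight $|m|/m!$ is $2$ for $m=(2)$ and $\frac12$ for $m=(1,1)$. Proposition~\ref{sum} in case (II), together with Lemma~\ref{one}, gives
$$
2\,GT_{(2)}+\tfrac12\,GT_{(1,1)}=0.
$$
By (\ref{free}), $GT_{(1,1)}=2\,GT_2$. So $GT_{(2)}=-\frac12GT_2$, and (\ref{etale}) gives the value.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Theorem~C,
\begin{equation}\label{scale}
GT_{(2)}^{loc,h,p}=(-1)^p\,2^h\,GT_{(2)}^{loc,0,+}.
\end{equation}
Call this number $c$. The right side of (a) is $c+c-c$, and the right side of (b) is $2c-c$.
\end{proof}

\section{The Maulik--Pandharipande Formulas}

The reduction of Kiem and Li now needs no induction on the genus.

\begin{cor}
For $d=1$ and $d=2$,
$$
GT_d^{loc,h,p}\Big(\prod_{i=1}^n\tau_{k_i}(F^*)\Big)=(-1)^p\,2^{(d-1)h}\;GT_d^{loc,0,+}\Big(\prod_{i=1}^n\tau_{k_i}(F^*)\Big).
$$
\end{cor}

\begin{proof}
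Take $n_1=0$ in Theorem~A and use (\ref{free}). The left side becomes a linear combination of the numbers $GT_m^{loc,h,p}$, with coefficients that do not depend on $(h,p)$. By (\ref{etale}), (\ref{free}) and (\ref{scale}), each of these numbers is $(-1)^p2^{(d-1)h}$ times its value at $(0,+)$.
\end{proof}

\begin{remark}
The formulas conjectured in \cite{MP} follow from this corollary and their case $h=0$. Kiem and Li \cite{KL1} derived that case from \cite[Proposition 2]{FP}. It is also contained in \cite{GKLS}, which treats $h=0$ in all degrees.
\end{remark}

\end{document}
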